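\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{remark}[proposition]{Remark}
\newtheorem{condition}[proposition]{Condition}
\numberwithin{equation}{section}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\newcommand{\bx}{\boldsymbol{x}}
\newcommand{\bX}{\boldsymbol{X}}
\newcommand{\bpi}{\boldsymbol{\pi}}
\newcommand{\brho}{\boldsymbol{\rho}}
\newcommand{\bnu}{\boldsymbol{\nu}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bB}{\mathbb{B}}
\newcommand{\bD}{\mathbb{D}}
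\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Relative entropy as a Lyapunov function for general finite-state nonlinear Markov processes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Budhiraja, Dupuis, Fischer and Ramanan proposed the limit of
$F_N(q)=N^{-1}R(\otimes^Nq\Vert\bpi_N)$, where $\bpi_N$ is the stationary law
of $N$ weakly interacting particles, as a Lyapunov function for the associated
nonlinear forward equation. They justified this for systems of Gibbs type. We
show that the method works without any Gibbs structure, and that the limit need
not be taken. For all large $N$, the function $F_N$ decreases strictly in the
well around any attractor, outside a prescribed neighborhood of that attractor.
At a linearly stable fixed point, $F_N$ minus its tangent plane is an exact
Lyapunov function, with an exponential rate independent of $N$. Global
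exponential stability is therefore equivalent to a property of the relative
entropy of one finite system. A second relative entropy decreases strictly away
from the chain recurrent set.
\end{abstract}

\noindent\emph{2020 Mathematics Subject Classification.} Primary: 60K35, 93D30,
34D20; Secondary: 60J27, 37B25.

\noindent\emph{Key Words and Phrases.} Nonlinear Markov processes, mean field
limit, relative entropy, converse Lyapunov theorems, nonreversible dynamics,
metastability, chain recurrence.

\section{Introduction}

Let $N$ particles move on the finite set $\cX=\{1,\ldots,d\}$, and let
$\mu^N(t)$ be the empirical distribution of their positions. A particle at $x$
jumps to $y$ at rate $\Gamma_{xy}(\mu^N(t))$. For large $N$ the process $\mu^N$
follows a solution of
\begin{equation}\label{ode}
\frac{d}{dt}p(t)=p(t)\Gamma(p(t)),
\end{equation}
which is the forward equation of a nonlinear Markov process.

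This approximation is valid on bounded time intervals. Its use at large times,
or in equilibrium, depends on the stability of \eqref{ode}, and global stability
is a standing hypothesis in that part of the literature (see, e.g.,
\cite{BL,CH}). When $\Gamma$ is constant, stability is explained by the decrease
of relative entropy with respect to the stationary distribution. This paper is
concerned with what replaces that fact when $\Gamma$ is not constant.

\subsection{Discussion of main results}

Budhiraja, Dupuis, Fischer and Ramanan \cite{BDFR1} proposed to look for the
answer in the $N$-particle system, whose forward equation is linear. With
$\bpi_N$ its stationary law and $R$ relative entropy, let
\begin{equation}\label{FN}
F_N(q)\doteq\frac1N R(\otimes^Nq\Vert\bpi_N).
\end{equation}
Their candidate Lyapunov function is $\lim_NF_N$. They computed this limit for
systems of Gibbs type, where $\bpi_N$ is explicit. In \cite{BDFR2} they verified
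the Lyapunov property for these systems, treated locally Gibbs systems and
systems with slow adaptation, and showed that positive definite classical
subsolutions of a Hamilton--Jacobi equation are local Lyapunov functions.
Related results hold for heterogeneous Gibbs systems \cite{DSZ} and complex
balanced reaction networks \cite{ACGW}. For mean field gradient flows,
dissipation of the free energy has been related to $N$-particle logarithmic
Sobolev inequalities \cite{Mon}.

Without such structure, the available information comes from large deviations.
If the limit sets of \eqref{ode} fall into finitely many classes, the stationary
empirical measure satisfies a large deviation principle \cite{BS}. The rate
function is built from Freidlin--Wentzell quasipotentials \cite{FW} and is
nonincreasing along \eqref{ode}. Rate functions of this kind need not be
differentiable \cite{GT}, and they can be constant along nontrivial
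trajectories \cite{FG,GL}. They therefore need not be Lyapunov functions in the
sense of \cite{BDFR2}. Moreover, convergence of $F_N$ would by itself say
nothing about the sign of its derivative along \eqref{ode}.

We work directly with $F_N$. It is the sum of $\sum_xq_x\log q_x$ and a
polynomial of degree at most $N$, whose coefficients are found by solving a
finite linear system. The rates are assumed to be Lipschitz, and positive on the
edges of a fixed irreducible graph. Nothing is assumed about reversibility, the
strength of the interaction, the limit sets of \eqref{ode}, or the convergence
of $F_N$. There are three main results.

The first (Theorems \ref{thm:descent} and \ref{thm:wells}) applies to every
system. Along every solution of \eqref{ode},
\[
\frac{d}{dt}F_N(p(t))\le\frac CN .
\]
In addition, every attractor lies in a well of $F_N$ whose depth is bounded away
from zero. Inside the well, away from the attractor and the rim, the derivative
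is at most $-c<0$ for all large $N$. One function thus serves all attractors at
once, as the free energy does for a Gibbs system.

The second result (Theorem \ref{thm:exact}) removes the error $C/N$. Let $\pi^*$
be a linearly stable fixed point near which $\Gamma$ is $C^1$, and let
\begin{equation}\label{VN}
V_N(q)\doteq F_N(q)-F_N(\pi^*)-\langle DF_N(\pi^*),q-\pi^*\rangle .
\end{equation}
The linear term is $o(N^{-1/2})$, and $V_N=R(\cdot\Vert\pi^*)$ when $\Gamma$ is
constant. We prove that for all large $N$, throughout the well of $\pi^*$ below
its rim,
\begin{equation}\label{exactintro}
c|q-\pi^*|^2\le V_N(q)\le C|q-\pi^*|^2,\qquad
\frac{d}{dt}V_N(p(t))\le-\lambda V_N(p(t)),
\end{equation}
with constants independent of $N$. If $\pi^*$ attracts every solution, the well
is the whole simplex. Hence \emph{a fixed point is globally exponentially stable
if and only if \eqref{exactintro} holds on the simplex for some $N$} (Corollary
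\ref{cor:converse}). The existence of some Lyapunov function for a stable
equation is classical, and it can even be taken polynomial \cite{Peet}. What is
new is that the specific construction of \cite{BDFR1} always produces one.

The third result (Theorem \ref{thm:chain}) covers the rest of the simplex.
Replace $\bpi_N$ by the law at an exponential time of the system started from
$\otimes^Nw$, and average the relative entropy over $w$. For large $N$ the
resulting function decreases strictly on any given compact set without chain
recurrent points. This is an entropic version of the strict decrease in Conley's
theorem \cite{Con}.

The proofs have two main steps. We first bound the derivative of $F_N$ by $C/N$
minus a discrete Fisher information, in the spirit of the relative entropy
method \cite{Yau,JW}. The harder step is to bound this information from below
when $\bpi_N$ is unknown. For this we condition the stationary process to end
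with law $\otimes^Nq$. If the information at $q$ is small, the conditioned
process is shown to follow \eqref{ode}, so that $q$ has a past along which $F_N$
is no larger than at $q$. Inside a well this is possible only on the attractor.
The argument uses a gradient commutation estimate of Bakry--\'Emery type
\cite{BGL}. The averaging over $w$ is suggested by the construction of strict
subsolutions in weak KAM theory \cite{FS}.

\subsection{Outline of the paper and common notation}

Section \ref{sec:model} describes the model and gives a basic bound on its
stationary law. Section \ref{sec:descent} contains the two steps just described.
Section \ref{sec:general} treats attractors and chain recurrence, and Section
\ref{sec:linear} treats linearly stable fixed points.

We write $\cS$ for the simplex of probability vectors on $\cX$, $\cS^\circ$ for
its relative interior, and $\cS_N=\cS\cap N^{-1}\mathbb Z^d$. Throughout,
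$d,N\ge2$. Gradients $D$ are taken in
$\mathcal H_0=\{v\in\mathbb R^d:\sum_xv_x=0\}$, the norm $|\cdot|$ is Euclidean,
and $e_x$ is a coordinate vector. Topological notions are relative to $\cS$.
Positive constants $c,C$ may change from line to line and never depend on $N$ or
$q$. The constant $C_T$ may also depend on a time $T$. Finally,
\begin{equation}\label{psi}
\psi(s)\doteq e^s-1-s\ \ge\ (e^{s/2}-1)^2,\qquad s\in\mathbb R .
\end{equation}

\section{Background and Model Description}\label{sec:model}

\subsection{The $N$-particle system and its limit}

The following condition is in force throughout.

\begin{condition}\label{cond}
The map $q\mapsto\Gamma(q)$ from $\cS$ to rate matrices is Lipschitz. There is a
strongly connected directed graph on $\cX$, with edge set $\cE$, such that for
$x\ne y$ we have $\Gamma_{xy}>0$ on $\cS$ if $(x,y)\in\cE$, and
$\Gamma_{xy}\equiv0$ otherwise.
\end{condition}

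Let $b(q)=q\Gamma(q)$, let $\Lambda$ be a Lipschitz constant of $b$, and let
$\Phi_tq$ be the solution of \eqref{ode} started at $q$. Then
$\Phi_t(\cS)\subset\cS^\circ$ for $t>0$, and
\begin{equation}\label{bilip}
e^{-\Lambda t}|p-q|\le|\Phi_tp-\Phi_tq|\le e^{\Lambda t}|p-q|.
\end{equation}
For a function $J$ that is $C^1$ on $\cS^\circ$, we write
$\dot J(q)=\langle DJ(q),b(q)\rangle$.

\begin{remark}
\emph{Condition \ref{cond} allows essentially arbitrary dynamics. Let
$b:\cS\to\mathcal H_0$ be Lipschitz, with $b_y(q)>0$ whenever $q_y=0$. For large
$K$ the rates $\Gamma_{xy}(q)=Kq_y+b_y(q)$, $x\neq y$, are positive and satisfy
$q\Gamma(q)=b(q)$.}
\end{remark}

For $\bx\in\cX^N$, let $r=r(\bx)\in\cS_N$ be its empirical measure, and let
$\bx^{i,y}$ be $\bx$ with the $i$th coordinate replaced by $y$. The particle
system $\bX(\cdot)$ has generator
\[
\cL g(\bx)=\sum_{i=1}^N\sum_{y\in\cX}\Gamma_{x_iy}(r(\bx))\nabla_{i,y}g(\bx),
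\qquad\nabla_{i,y}g(\bx)\doteq g(\bx^{i,y})-g(\bx),
\]
and semigroup $P_t$. Its law with initial distribution $\bnu$ is $\PP_{\bnu}$.
Its stationary law $\bpi_N$ is unique and exchangeable. We write
$\mu(t)=r(\bX(t))$, and $\Pi_N$ for the law of $r$ under $\bpi_N$.

The process $\mu(t)-\int_0^tb(\mu(s))ds$ is a martingale with jumps of size
$O(1/N)$ at rate $O(N)$. The exponential martingale inequality and Gronwall's
lemma give the following standard estimate (see \cite{DN}). For $T,\delta>0$
there are $c,C$ such that, for every initial law,
\begin{equation}\label{lln}
\PP\Big(\sup_{t\le T}|\mu(t)-\Phi_t\mu(0)|>\delta\Big)\le Ce^{-cN}.
\end{equation}

\subsection{Reference measures}

By a \emph{reference measure} we mean
\[
\brho=\int_0^\infty e^{-t}\,\bnu P_t\,dt,\qquad
\text{where }\bnu=\bpi_N\ \text{ or }\ \bnu=\otimes^Nw,\ w\in\cS .
\]
In the first case $\brho=\bpi_N$. In the second we write $\brho=\brho_N^w$.
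Every reference measure is exchangeable and satisfies
\begin{equation}\label{substat}
\brho\cL=\brho-\bnu\le\brho,\qquad\brho P_t\le e^t\brho .
\end{equation}
Unless stated otherwise, $w$ ranges over a compact subset of $\cS^\circ$, on
which constants may depend.

\begin{lemma}\label{lem:harnack}
For every reference measure and all $\bx,i,y$,
\[
\brho(\bx)\ge e^{-CN},\qquad\brho(\bx^{i,y})\le C\brho(\bx).
\]
The first bound holds uniformly over all $w\in\cS$.
\end{lemma}

\begin{proof}
The measure $\brho$ is a mixture of measures $\bnu'P_s$ of two kinds: either
$s=1$ and $\bnu'$ is arbitrary, or $s<1$ and $\bnu'=\otimes^Nw$. The first kind
has total weight at least $e^{-1}$, and the constants obtained for it will not
depend on $\bnu'$. It suffices to prove both bounds for each $\bnu'P_s$, with
$i=1$.

Let $\PP=\PP_{\bnu'}$ on the time interval $[0,s]$. Let $\PP_0$ be the law of
particles that start from $\bnu'$ and then move independently, at rate one along
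each edge. Then
\[
\frac{d\PP}{d\PP_0}=\prod_{\text{jumps }x\to y\text{ at }t}\Gamma_{xy}(\mu(t-))\,
\exp\Big(-\int_0^s\sum_j\sum_{y:(X^j(t),y)\in\cE}\big[\Gamma_{X^j(t)y}(\mu(t))-1\big]dt\Big).
\]
Under $\PP_0$, given the paths of the other particles, a particle ends in any
prescribed state after at most $d$ jumps with probability at least $c$. For
$s=1$ this holds from every starting state. For $\bnu'=\otimes^Nw$ the particle
may start in the prescribed state and stay there. In the same way, all particles
end in prescribed states after at most $d$ jumps each with probability at least
$c^N$. On that event the density is at least $e^{-CN}$. Hence
$\bnu'P_s\ge e^{-C_0N}$ for some $C_0$.

Let $n_1$ be the number of jumps of particle $1$ and $n$ the number of all other
jumps. Changing the path of particle $1$ changes $\mu(\cdot)$ by at most $2/N$,
and $\log\Gamma_{xy}$ is Lipschitz for $(x,y)\in\cE$. The density is therefore a
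product $Z'Z_1$, where $Z'$ depends only on the other paths and
$|\log Z_1|\le C(1+n_1+n/N)$. Under $\PP_0$, given the other paths, $n_1$ is
dominated by a Poisson variable with mean $d$. Bayes' formula gives
\[
\PP\big(X^1(s)=x\mid\text{paths of particles }2,\ldots,N\big)\ge ce^{-Cn/N},
\qquad x\in\cX.
\]
Under $\PP$, $n$ is dominated by a Poisson variable with mean $CN$. So there is
$K$ with $\PP(n>KN)\le\frac12e^{-C_0N}$. Given any terminal configuration of
particles $2,\ldots,N$, it follows that $n\le KN$ with probability at least
$1/2$, and hence that $X^1(s)=x$ with probability at least $c$. This is the
second bound.
\end{proof}

\begin{corollary}\label{cor:equi}
The functions $F_N$ are uniformly bounded and equicontinuous on $\cS$, and
\begin{equation}\label{ldp}
\max_{r\in\cS_N}\Big|\frac1N\log\Pi_N(r)+F_N(r)\Big|\to0 .
\end{equation}
Under $\otimes^Nq$, the variable $N^{-1}\log(\otimes^Nq/\bpi_N)$ has mean
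$F_N(q)$ and variance at most $C/N$.
\end{corollary}

\begin{proof}
Write $\bpi_N(\bx)=e^{-Nu_N(r(\bx))}$. By Lemma \ref{lem:harnack}, the $u_N$ are
uniformly bounded and uniformly Lipschitz on $\cS_N$. The variable in the last
assertion equals $\sum_xr_x\log q_x+u_N(r)$. Both terms have variance at most
$C/N$, and
\[
F_N(q)=\sum_xq_x\log q_x+\int u_N(r)\,d(\otimes^Nq).
\]
The integral is uniformly Lipschitz in $q$, as one sees by coupling the
particles one at a time. For $q\in\cS_N$ it is within $CN^{-1/2}$ of $u_N(q)$.
The number of configurations with empirical measure $r$ is
$\exp(-N\sum_xr_x\log r_x+O(\log N))$, uniformly in $r$, and \eqref{ldp}
follows.
\end{proof}

\section{Descent Property of Relative Entropy for Nonlinear Markov Processes}
\label{sec:descent}

Fix a reference measure $\brho$ and $q\in\cS^\circ$, and put
\[
F^{\brho}(q)\doteq\frac1NR(\otimes^Nq\Vert\brho),\qquad
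f_q\doteq\frac{\otimes^Nq}{\brho}.
\]
Let $\bX'$ have law $\otimes^{N-1}q$, and let $E$ denote expectation over
$\bX'$. Let $\xi\in\cS$ be the conditional law under $\brho$ of the first
particle, given that the others are at $\bX'$. By Lemma \ref{lem:harnack},
$\xi_x\ge c$ for all $x$. Define
\[
\cI(q)\doteq E|q-\xi|^2,\qquad
\Delta_{xy}\doteq\log\frac{f_q(y,\bX')}{f_q(x,\bX')}=\log\frac{q_y\xi_x}{q_x\xi_y}.
\]
The quantity $\cI(q)$ plays the role of the Fisher information per particle of
$\otimes^Nq$ with respect to $\brho$.

\subsection{The descent inequality}

\begin{theorem}\label{thm:descent}
For every reference measure and every $q\in\cS^\circ$,
\[
\dot F^{\brho}(q)\le\frac CN-c\,\cI(q).
\]
The bound $\dot F^{\brho}\le C/N$ holds uniformly over all $w\in\cS$.
\end{theorem}

\begin{proof}
Differentiating $NF^{\brho}(q)=\int\log f_q\,d(\otimes^Nq)$ and using
exchangeability, we get
\begin{equation}\label{grad}
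\langle DF^{\brho}(q),e_y-e_x\rangle=E\Delta_{xy}.
\end{equation}
Put $\Gamma_{xy}=\Gamma_{xy}(q)$ and $\Gamma'_{xy}=\Gamma_{xy}(r(x,\bX'))$. By
\eqref{substat},
\[
N\sum_{(x,y)\in\cE}q_xE\big[\Gamma'_{xy}(e^{\Delta_{xy}}-1)\big]
=\int\cL f_q\,d\brho\le\int f_q\,d\brho=1 .
\]
Therefore
\[
\dot F^{\brho}(q)\le\frac1N+\sum_{(x,y)\in\cE}q_x
E\big[\Gamma_{xy}\Delta_{xy}-\Gamma'_{xy}(e^{\Delta_{xy}}-1)\big].
\]
Let $2\gamma>0$ be a lower bound for the rates on $\cE$. For $a,a'\ge\gamma$ and
real $s$,
\[
as-a'(e^s-1)\le a\log(a/a')-a+a'\le(a-a')^2/\gamma .
\]
Apply this with $a=\Gamma_{xy}-\gamma$ and $a'=\Gamma'_{xy}-\gamma$. Since
$E(\Gamma_{xy}-\Gamma'_{xy})^2\le C/N$, we obtain
\[
\dot F^{\brho}(q)\le\frac CN-\gamma\sum_{(x,y)\in\cE}q_xE\psi(\Delta_{xy}).
\]
No lower bound on $\xi$ has been used so far, so the last assertion is proved.
By \eqref{psi},
\[
q_x\psi(\Delta_{xy})\ge\xi_x\Big(\sqrt{q_y/\xi_y}-\sqrt{q_x/\xi_x}\Big)^2 .
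\]
The ratios $q_x/\xi_x$ are bounded and have $\xi$-average one, and the graph is
connected. The sum of the right side over $\cE$ is therefore at least
$c|q-\xi|^2$.
\end{proof}

\begin{corollary}\label{cor:upper}
Let $\brho=\bpi_N$. For $q$ in a compact subset of $\cS^\circ$,
\[
|DF_N(q)|^2+\frac1N\operatorname{Var}_{\otimes^Nq}(\log f_q)
\le C\Big(|b(q)|^2+\frac1N\Big).
\]
\end{corollary}

\begin{proof}
On such a set $|\Delta_{xy}|\le C|q-\xi|$, so $|DF_N(q)|^2\le C\cI(q)$ by
\eqref{grad}. The Efron--Stein inequality bounds the variance by
$\frac N2\sum_{x,y}q_xq_yE\Delta_{xy}^2\le CN\cI(q)$. Finally, Theorem
\ref{thm:descent} gives $c\,\cI(q)\le C/N+C|b(q)|\sqrt{\cI(q)}$.
\end{proof}

\subsection{Lower bounds on the dissipation}

We now show what it means for $\cI(q)$ to be small. Put
\[
g_t\doteq P_tf_q,\qquad a_t(\bx)\doteq\frac1N\sum_{i,y}|\nabla_{i,y}g_t(\bx)| .
\]

\begin{lemma}\label{lem:gradient}
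For every $T>0$,
\[
\sup_{t\le T}\int a_t\,d\brho+\int_0^Te^{-t}\int a_t\,d\bnu\,dt\le C_T\sqrt{\cI(q)} .
\]
\end{lemma}

\begin{proof}
At time zero,
\[
\int a_0\,d\brho=\sum_{x,y}q_xE|e^{\Delta_{xy}}-1|
=\sum_{x,y}E\frac{|q_y\xi_x-q_x\xi_y|}{\xi_y}\le C\sqrt{\cI(q)}.
\]
Consider the commutator
$\mathcal R_{i,y}(t)=\nabla_{i,y}\cL g_t-\cL\nabla_{i,y}g_t$. The jumps of a
particle $j\ne i$ contribute
\[
\sum_z\big[\Gamma_{x_jz}(r(\bx^{i,y}))-\Gamma_{x_jz}(r(\bx))\big]\nabla_{j,z}g_t(\bx^{i,y}),
\]
where the bracket is $O(1/N)$. The jumps of particle $i$ contribute a
combination, with bounded coefficients, of the differences
$g_t(\bx^{i,z})-g_t(\bx^{i,z'})$. Hence
\[
|\mathcal R_{i,y}(t)(\bx)|\le Ca_t(\bx^{i,y})+C\sum_z|\nabla_{i,z}g_t(\bx)| .
\]
Let $k_t=N^{-1}\sum_{i,y}|\mathcal R_{i,y}(t)|$. Lemma \ref{lem:harnack} gives
$\int k_t\,d\brho\le C\int a_t\,d\brho$. Since
$\partial_t\nabla_{i,y}g_t=\cL\nabla_{i,y}g_t+\mathcal R_{i,y}(t)$, Duhamel's
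formula gives
\begin{equation}\label{duhamel}
a_t\le P_ta_0+\int_0^tP_{t-s}k_s\,ds .
\end{equation}
Integrate against $\brho$, and use \eqref{substat} and Gronwall's lemma. This
bounds the first term in the statement. Integrating \eqref{duhamel} against
$e^{-t}d\bnu\,dt$ bounds the second term by
$\int a_0\,d\brho+\int_0^T\!\int k_s\,d\brho\,ds$.
\end{proof}

We use two changes of measure. If $\brho=\bpi_N$, let
$d\QQ^T=f_q(\bX(T))\,d\PP_{\bpi_N}$. If $\brho=\brho^w_N$, let $\tau$ be an
independent exponential time with mean one, and let
$d\QQ=f_q(\bX(\tau))\,d\PP_{\otimes^Nw}$. Both are probability measures, under
which the terminal configuration, $\bX(T)$ or $\bX(\tau)$, has law $\otimes^Nq$.

\begin{proposition}\label{prop:past}
Let $T>0$.
\begin{enumerate}
\item[(a)] If $\brho=\bpi_N$, then
\[
\int|q-\Phi_T\mu(0)|\,d\QQ^T\le C_T\big(\sqrt{\cI(q)}+N^{-1/2}\big).
\]
\item[(b)] If $\brho=\brho_N^w$, then
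\[
\QQ(\tau\le T)\,\min_{0\le t\le T}|q-\Phi_tw|\le C_T\big(\sqrt{\cI(q)}+N^{-1/2}\big).
\]
\end{enumerate}
\end{proposition}

\begin{proof}
Fix $t\le T$ and consider the finite measure $f_q(\bX(t))\,d\PP_{\bnu}$, of mass
$m_t=\int g_t\,d\bnu$. It is a Doob transform. Under it, $\bX$ is Markov on
$[0,t]$, its marginal at time $s$ is $g_{t-s}\cdot\bnu P_s$, and the rate of the
jump $\bx\to\bx^{i,y}$ is multiplied by $g_{t-s}(\bx^{i,y})/g_{t-s}(\bx)$. Thus
\[
\mu(s)=\mu(0)+\int_0^s\big[b(\mu(u))+\beta(u)\big]du+M(s).
\]
Here $|\beta(u)|\le C(a_{t-u}/g_{t-u})(\bX(u))$, and $M$ is a martingale whose
predictable quadratic variation grows at rate at most
$CN^{-1}(1+a_{t-u}/g_{t-u})(\bX(u))$. Put
\[
\alpha_t=\int_0^t\int a_{t-s}\,d(\bnu P_s)\,ds .
\]
Against the weighted measure, $\int_0^t|\beta(u)|du$ has integral at most
$C\alpha_t$, and $|M(s)|^2$ has integral at most $C_T(m_t+\alpha_t)/N$. Using
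$|M|\le N^{-1/2}+N^{1/2}|M|^2$ and Gronwall's lemma, we obtain
\begin{equation}\label{track}
\int|\mu(t)-\Phi_t\mu(0)|\,f_q(\bX(t))\,d\PP_{\bnu}\le C_T\big(\alpha_t+N^{-1/2}m_t\big).
\end{equation}

(a) Here $m_T=1$, and $\alpha_T\le C_T\sqrt{\cI(q)}$ by Lemma
\ref{lem:gradient}. Also $\int|\mu(T)-q|\,d\QQ^T\le N^{-1/2}$. The claim follows
from \eqref{track}.

(b) By the definition of $\brho$,
\[
\int_0^Te^{-t}m_t\,dt\le1,\qquad
\int_0^Te^{-t}\alpha_t\,dt\le\int_0^T\!\!\int a_u\,d\brho\,du .
\]
So \eqref{track} and Lemma \ref{lem:gradient} bound
$\int_{\{\tau\le T\}}|\mu(\tau)-\Phi_\tau\mu(0)|\,d\QQ$ by the right side of
(b). We also have $\int|\mu(\tau)-q|\,d\QQ\le N^{-1/2}$. In view of
\eqref{bilip}, it remains to bound
\begin{equation}\label{start}
\int_{\{\tau\le T\}}|\mu(0)-w|\,d\QQ=\int_0^Te^{-t}\int|r-w|\,g_t\,d\bnu\,dt .
\end{equation}
Let $\chi(r)=(r-w)(|r-w|^2+N^{-1})^{-1/2}$. Then $|\chi|\le1$, a single jump
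changes $\chi$ by at most $CN^{-1/2}$, and
$|r-w|\le\langle r-w,\chi\rangle+N^{-1/2}$. Since $\bnu=\otimes^Nw$, every
function $h$ on $\cX^N$ satisfies
\[
\int(r_y-w_y)h\,d\bnu=\frac{w_y}N\sum_i\int\nabla_{i,y}h\,d\bnu .
\]
Taking $h=\chi_yg_t$ and summing over $y$ gives
$\int|r-w|g_t\,d\bnu\le\int a_t\,d\bnu+CN^{-1/2}m_t$. Lemma \ref{lem:gradient}
now bounds \eqref{start} as required.
\end{proof}

\section{General Weakly Interacting Systems}\label{sec:general}

\subsection{Attractors and their wells}

An \emph{attractor} is a nonempty compact set $\bA$ with $\Phi_t(\bA)=\bA$ for
all $t\geq0$, which has a neighborhood on which $\dist(\Phi_tq,\bA)\to0$
uniformly. Its \emph{basin} $\bB=\{q:\dist(\Phi_tq,\bA)\to0\}$ is open, and the
convergence is uniform on compact subsets of $\bB$. Examples are asymptotically
stable fixed points, stable periodic orbits, and the global attractor
$\bigcap_t\Phi_t(\cS)$. Let
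\[
h_N\doteq\min_{\partial\bB}F_N ,
\]
with $h_N=\infty$ if $\bB=\cS$. The \emph{well} of $\bA$ is
$\{q\in\bB:F_N(q)<h_N\}$.

\begin{theorem}\label{thm:wells}
Let $\bA$ be an attractor.
\begin{enumerate}
\item[(a)] $\liminf_{N\to\infty}\big(h_N-\min_{\bA}F_N\big)>0$.
\item[(b)] For every $\varepsilon>0$ there are $c>0$ and $N_0$ such that
$\dot F_N(q)\le-c$ whenever
\[
N\ge N_0,\quad q\in\bB\cap\cS^\circ,\quad F_N(q)\le h_N-\varepsilon,\quad
\dist(q,\bA)\ge\varepsilon .
\]
\end{enumerate}
\end{theorem}

\begin{proof}
By Corollary \ref{cor:equi}, it suffices to argue along a subsequence on which
$F_N$ converges uniformly to a continuous function $F$. By Theorem
\ref{thm:descent}, $F$ is nonincreasing along \eqref{ode}. Let
$h=\min_{\partial\bB}F=\lim h_N$.

(a) We may assume $\bB\ne\cS$. Write $O_\delta=\{q:\dist(q,\bA)\le\delta\}$.
Choose $\delta$ with $O_{2\delta}\subset\bB$, and then $T$ with
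$\Phi_T(O_{2\delta})\subset O_{\delta/2}$. For the stationary process,
\[
\PP\big(\mu(0)\notin O_\delta,\ \mu(T)\in O_\delta\big)
=\PP\big(\mu(0)\in O_\delta,\ \mu(T)\notin O_\delta\big).
\]
By \eqref{lln}, this gives
$\Pi_N(O_{2\delta}\setminus O_\delta)\le Ce^{-cN}\Pi_N(O_\delta)$ for large $N$.
By \eqref{ldp} and the monotonicity of $F$,
\[
F(q)\ge\min_{O_\delta}F+c=\min_{\bA}F+c\qquad\text{if }\dist(q,\bA)=3\delta/2 .
\]
A solution that starts in $\bB$ near $\partial\bB$ passes through such a point.
By monotonicity and continuity, $h\ge\min_{\bA}F+c$.

(b) Suppose not. Along a further subsequence there are points $q_N\to q$
satisfying the constraints, with $\liminf\dot F_N(q_N)\ge0$. By Theorem
\ref{thm:descent}, $\cI(q_N)\to0$. The set
\[
\mathbb K=\{p\in\overline{\bB}:F(p)\le h-\varepsilon\}
\]
is a compact subset of $\bB$, and $q\in\mathbb K\setminus\bA$.

Fix $T$, and define $\QQ^T$ using $q_N$. By Proposition \ref{prop:past}(a),
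$\Phi_T\mu(0)\to q$ in $\QQ^T$-probability. Since $\Phi_T(\cS)$ is closed,
$q=\Phi_Tq^T$ for some $q^T\in\cS$, and $\mu(0)\to q^T$ in probability by
\eqref{bilip}. By Corollary \ref{cor:equi},
$N^{-1}\log f_{q_N}(\bX(T))\to F(q)$ in probability. Hence for each $\delta>0$
and large $N$,
\begin{align*}
\tfrac12&\le\QQ^T\big(|\mu(0)-q^T|\le\delta,\ f_{q_N}(\bX(T))\le e^{N(F(q)+\delta)}\big)\\
&\le e^{N(F(q)+\delta)}\,\Pi_N\big(|r-q^T|\le\delta\big).
\end{align*}
Letting $N\to\infty$ and then $\delta\to0$, we get $F(q^T)\le F(q)$ from
\eqref{ldp}. Also $q^T\in\bB$, because $q\in\bB$. Thus $q\in\Phi_T(\mathbb K)$
for every $T$. As $\mathbb K$ is attracted uniformly to $\bA$, this forces
$q\in\bA$, a contradiction.
\end{proof}

In particular, every limit point $F$ of $\{F_N\}$ decreases strictly along
\eqref{ode} on $\{q\in\bB\setminus\bA:F(q)<h\}$. This includes the function
proposed in \cite{BDFR1} whenever that limit exists.

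\subsection{Points that are not chain recurrent}

An \emph{$(\varepsilon,T)$-chain} from $q$ to itself is a sequence
$q=p_0,p_1,\ldots,p_k=q$, $k\ge1$, with
$|\Phi_{t_j}p_{j-1}-p_j|\le\varepsilon$ for some times $t_j\ge T$. The point $q$
is \emph{chain recurrent} if such a chain exists for all $\varepsilon,T>0$. With
$dw$ the uniform probability measure on $\cS$, define
\[
G_N(q)\doteq\frac1N\int_{\cS}R(\otimes^Nq\Vert\brho_N^w)\,dw .
\]
By Lemma \ref{lem:harnack} the integral is finite. Like $F_N$, it is the sum of
$\sum_xq_x\log q_x$ and a polynomial.

\begin{theorem}\label{thm:chain}
We have $\dot G_N\le C/N$ on $\cS^\circ$. If $\mathbb K\subset\cS$ is compact
and contains no chain recurrent point, there are $c>0$ and $N_0$ such that
$\dot G_N\le-c$ on $\mathbb K\cap\cS^\circ$ for all $N\ge N_0$.
\end{theorem}

\begin{proof}
The first assertion follows from Theorem \ref{thm:descent}. If the second fails,
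then along a subsequence there are $q_N\to q\in\mathbb K$ with
$\liminf\dot G_N(q_N)\ge0$. Choose $\varepsilon,T$ for which there is no
$(\varepsilon,T)$-chain from $q$ to itself, and $\delta>0$ with
$2\delta(1+e^{2\Lambda T})\le\varepsilon$. We claim that there is $c_0>0$ such
that, for all $w\in\cS$ with $|w-q|\le\delta$,
\begin{equation}\label{noreturn}
\PP_{\otimes^Nw}\big(\tau>T,\ |\mu(\tau)-q|\le\delta\big)\le Ce^{-c_0N}.
\end{equation}
Given $\tau>T$, divide $[0,\tau]$ into $\lfloor\tau/T\rfloor$ equal intervals.
Their common length lies in $[T,2T]$. By Hoeffding's inequality and \eqref{lln},
the following holds outside an event of probability $C(1+\tau/T)e^{-c_0N}$: we
have $|\mu(0)-w|\le\delta$, and on each interval $\mu$ stays within $\delta$ of
the solution of \eqref{ode} with the same starting point. If also
$|\mu(\tau)-q|\le\delta$, the values of $\mu$ at the interior division points
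form an $(\varepsilon,T)$-chain from $q$ to itself, which is impossible.
Averaging over $\tau$ proves \eqref{noreturn}.

For small $s>0$, the point $w^*=\Phi_sq\in\cS^\circ$ satisfies $|w^*-q|<\delta$
and $R(q\Vert w^*)<c_0/2$. As $q$ is neither fixed nor periodic,
$\Phi_tw^*\ne q$ for all $t\geq0$. So there are a closed ball
$W\subset\cS^\circ$ around $w^*$ and $\delta'>0$ such that, for $w\in W$,
\[
|w-q|\le\delta,\qquad R(q\Vert w)\le c_0/2,\qquad\min_{t\le T}|q-\Phi_tw|\ge\delta' .
\]
Take $\brho=\brho_N^w$ with $w\in W$, and define $\QQ$ using $q_N$. With
probability at least $c/N$ no particle jumps before time $\tau$. Hence
$\brho\ge(c/N)\otimes^Nw$, and
\[
\frac1N\log f_{q_N}\le\sum_xr_x\log\frac{q_{N,x}}{w_x}+o(1).
\]
Under $\otimes^Nq_N$ the sum has mean $R(q_N\Vert w)$ and variance $O(1/N)$. So
with $\QQ$-probability tending to one, uniformly in $w\in W$, we have
$f_{q_N}(\bX(\tau))\le e^{3c_0N/4}$ and $|\mu(\tau)-q|\le\delta$. By
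\eqref{noreturn}, $\QQ(\tau>T)\to0$ uniformly on $W$.

Proposition \ref{prop:past}(b) now gives $\cI(q_N)\ge c$ for all $w\in W$ and
large $N$. By Theorem \ref{thm:descent},
$\dot G_N(q_N)\le C/N-c\int_Wdw$, a contradiction.
\end{proof}

\section{Linearly Stable Fixed Points}\label{sec:linear}

Within distance $O(N^{-1/2})$ of a fixed point, the error $C/N$ in Theorem
\ref{thm:descent} is as large as the dissipation. An exact Lyapunov function
therefore requires the relative entropy to be known to order one. In this
section $\brho=\bpi_N$, and we assume the following, except in Corollary
\ref{cor:converse}.

\begin{condition}\label{cond:lin}
The point $\pi^*$ satisfies $b(\pi^*)=0$, the rates are $C^1$ near $\pi^*$, and
all eigenvalues of $A\doteq Db(\pi^*):\mathcal H_0\to\mathcal H_0$ have negative
real part.
\end{condition}

Necessarily $\pi^*\in\cS^\circ$. For $(x,y)\in\cE$ and $v=e_y-e_x$, put
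$\lambda_v(r)=r_x\Gamma_{xy}(r)$. Then $\mu$ jumps by $v/N$ at rate
$N\lambda_v(\mu)$, and $b=\sum_v\lambda_vv$. The matrix
$B=\sum_v\lambda_v(\pi^*)vv^{\top}$ is positive definite on $\mathcal H_0$. Let
$\Sigma$ be the positive definite solution on $\mathcal H_0$ of
$A\Sigma+\Sigma A^{\top}+B=0$, and let
$Q(z)=\frac12\langle z,\Sigma^{-1}z\rangle$. The equation for $\Sigma$ implies
\begin{equation}\label{lyap}
\langle\Sigma^{-1}z,Az\rangle=-\tfrac12\langle\Sigma^{-1}z,B\Sigma^{-1}z\rangle,
\qquad\tr A+\tfrac12\tr(B\Sigma^{-1})=0 .
\end{equation}
We use the variables
\[
z=\sqrt N(r-\pi^*),\qquad\eta=\Sigma^{-1}(r-\pi^*).
\]
A jump by $\pm v/N$ changes $Q(z)$ by $\pm\langle\eta,v\rangle+Q(v)/N$. By
\eqref{lyap}, for fixed $\alpha$ and $r\to\pi^*$,
\begin{equation}\label{ham}
\sum_v\lambda_v(r)\big(e^{\alpha\langle\eta,v\rangle}-1\big)
=\frac{\alpha(\alpha-1)}2\langle\eta,B\eta\rangle+o(|\eta|^2).
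\end{equation}
Fix $U=\{r:Q(r-\pi^*)\le\delta\}$ with $\delta$ so small that the following
hold. The set $U$ lies in $\cS^\circ$, and the rates are $C^1$ on a neighborhood
of it. On $U$, both $\langle\eta,b(r)\rangle$ and the left side of \eqref{ham}
with $\alpha=1/2$ are at most $-c|\eta|^2$. In particular,
\begin{equation}\label{expattr}
|\Phi_tp-\pi^*|\le Ce^{-ct}|p-\pi^*|,\qquad p\in U .
\end{equation}
For large $N$ let $\widehat\Pi_N=\Pi_N/\Pi_N(U)$. The mass $\Pi_N(U)$ may be
exponentially small, since $\pi^*$ may be only metastable.

\subsection{Gaussian approximation of the stationary law}

Total variation approximations for equilibrium laws of population processes are
given in \cite{BLX}. We need a version that holds inside a metastable well, and
we give a direct proof.

\begin{lemma}\label{lem:gauss}
For all large $N$,
\begin{equation}\label{conc}
\int_Ue^{Q(z)/2}\,d\widehat\Pi_N\le C .
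\end{equation}
Let $\theta_N(r)=N^{(d-1)/2}\widehat\Pi_N(r)e^{Q(z)}$ and
$\kappa^{-1}=\lim_NN^{-(d-1)/2}\sum_{r\in\cS_N}e^{-Q(z)}$. Then for every $M$,
\begin{equation}\label{llt}
N^{-(d-1)/2}\sum_{r\in\cS_N:|z|\le M}|\theta_N(r)-\kappa|\to0 .
\end{equation}
\end{lemma}

\begin{proof}
Let $\varphi=e^{Q(z)/2}$. By the choice of $U$,
\[
\cL\varphi\le(C-c|z|^2)\varphi\le C'-\varphi\qquad\text{on }U.
\]
The function $\bar\varphi=\min(\varphi,e^{N\delta/2})$ satisfies
$\cL\bar\varphi\le\cL\varphi$ on $U$. Off $U$ it takes its maximal value, so
$\cL\bar\varphi\le0$ there. Since $\int\cL\bar\varphi\,d\Pi_N=0$, we obtain
\eqref{conc}.

By Lemma \ref{lem:harnack}, the values of $\Pi_N$ at neighboring lattice points
near $U$ have bounded ratio. Together with \eqref{conc}, this shows that the
points within one jump of $\partial U$, on either side, have
$\widehat\Pi_N$-mass at most $Ce^{-cN}$. Let $u=\log\theta_N$ and
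$\nabla_vu(r)=u(r+v/N)-u(r)$. Then $|u|\le CN$, and $\nabla_vu$ is bounded near
$U$. Write
\[
N\int_U\sum_v\lambda_v\,\psi(\nabla_vu)\,d\widehat\Pi_N
=N\int_U\sum_v\lambda_v\big(e^{\nabla_vu}-1\big)d\widehat\Pi_N-\int_U\cL u\,d\widehat\Pi_N .
\]
The function $\cL(u1_U)$ has stationary mean zero and differs from $1_U\cL u$
only within one jump of $\partial U$. So the last integral is $O(N^2e^{-cN})$.
In the first integral on the right we use
\[
\widehat\Pi_N(r)e^{\nabla_vu(r)}=\widehat\Pi_N(r+v/N)\,e^{Q(z+v/\sqrt N)-Q(z)}
\]
and shift the summation variable. Up to boundary terms of size $O(Ne^{-cN})$,
the result is $\int_UK_N\,d\widehat\Pi_N$, where
\[
K_N(r)=N\sum_v\lambda_v(r)\big(e^{\langle\eta,v\rangle}-1\big)
+N\sum_v\big[\lambda_v(r-v/N)e^{-Q(v)/N}-\lambda_v(r)\big]e^{\langle\eta,v\rangle}.
\]
We have $|K_N|\le C(1+|z|^2)$ on $U$. Uniformly for bounded $z$, the first term
tends to zero by \eqref{ham} with $\alpha=1$, and the second tends to
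\[
-\sum_v\langle D\lambda_v(\pi^*),v\rangle-\sum_v\lambda_v(\pi^*)Q(v)
=-\tr A-\tfrac12\tr(B\Sigma^{-1})=0 .
\]
By \eqref{conc}, $\int_UK_N\,d\widehat\Pi_N\to0$. Using \eqref{psi}, we conclude
that for every $M$,
\[
N\cdot N^{-(d-1)/2}\sum_{|z|\le M}\sum_v\big(\nabla_v\sqrt{\theta_N}\big)^2\to0 .
\]

Identify $\cS_N$ with a subset of $\mathbb Z^{d-1}$ through
$(Nr_1,\ldots,Nr_{d-1})$. Each unit step $e_x-e_d$ is a sum of at most $d$ of
the vectors $v$. Apply the Poincar\'e inequality on the lattice cube of side
$M\sqrt N$ around $\pi^*$, whose constant is $O(M^2N)$. It gives numbers
$\kappa_N\ge0$ with
\[
N^{-(d-1)/2}\sum_{\text{cube}}\big(\sqrt{\theta_N}-\sqrt{\kappa_N}\big)^2\to0 .
\]
They are bounded because $\widehat\Pi_N(U)=1$. Comparing on the cube with $M=1$,
we may take them independent of $M$. By Cauchy--Schwarz, \eqref{llt} holds with
$\kappa_N$ in place of $\kappa$. By \eqref{conc}, the $\widehat\Pi_N$-mass of
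$\{|z|\le M\}$ is close to one for large $M$, uniformly in $N$. This forces
$\kappa_N\to\kappa$.
\end{proof}

\subsection{Limit of the unscaled relative entropies}

Let $\Sigma_0=\operatorname{diag}(\pi^*)-\pi^*(\pi^*)^{\top}$, and let
$\mathcal N(\zeta,\Sigma)$ denote a Gaussian law on $\mathcal H_0$.

\begin{theorem}\label{thm:second}
As $N\to\infty$,
\[
H_N(\zeta)\doteq NF_N\Big(\pi^*+\frac\zeta{\sqrt N}\Big)+\log\Pi_N(U)
\ \to\ R\big(\mathcal N(\zeta,\Sigma_0)\Vert\mathcal N(0,\Sigma)\big)=Q(\zeta)+C_* ,
\]
locally uniformly in $\zeta\in\mathcal H_0$, together with all derivatives. Here
$C_*$ is a constant.
\end{theorem}

\begin{proof}
Let $Q_0(z)=\frac12\sum_xz_x^2/\pi^*_x$, which equals
$\frac12\langle z,\Sigma_0^{-1}z\rangle$ on $\mathcal H_0$. By Stirling's
formula, $\otimes^N\pi^*$ gives the empirical measure $r$ probability
$(\kappa_0+o(1))N^{-(d-1)/2}e^{-Q_0(z)}$, uniformly for bounded $z$. Here
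$\kappa_0$ is defined like $\kappa$, with $Q_0$ in place of $Q$. The variable
$Y_N=\log f_{\pi^*}+\log\Pi_N(U)$ is the logarithm of the ratio of this
probability to $\widehat\Pi_N(r)$. By \eqref{llt},
\begin{equation}\label{Y}
Y_N-\big[Q(z)-Q_0(z)+\log(\kappa_0/\kappa)\big]\to0
\end{equation}
in $\otimes^N\pi^*$-probability. The bracket is the logarithm of the density of
$\mathcal N(0,\Sigma_0)$ with respect to $\mathcal N(0,\Sigma)$. In particular
$\{Y_N\}$ is tight. Its variances are bounded, by Corollary \ref{cor:upper} and
$b(\pi^*)=0$. Hence $Y_N$ is bounded in $L^2(\otimes^N\pi^*)$.

For $q=\pi^*+\zeta/\sqrt N$,
\begin{equation}\label{H}
H_N(\zeta)=NR(q\Vert\pi^*)+\int L_N^\zeta Y_N\,d(\otimes^N\pi^*),\qquad
L_N^\zeta(\bx)=\prod_{i=1}^N\Big(1+\frac{\zeta_{x_i}}{\sqrt N\pi^*_{x_i}}\Big).
\end{equation}
Let $\zeta$ range over a bounded set of complex vectors with
$\sum_x\zeta_x=0$. Each factor of $L_N^\zeta$ has fourth absolute moment
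$1+O(1/N)$, so $L_N^\zeta$ is bounded in $L^4(\otimes^N\pi^*)$. For large $N$
the right side of \eqref{H} is therefore holomorphic and uniformly bounded on
this set.

For real $\zeta$, the integral in \eqref{H} is the mean of $Y_N$ under
$\otimes^Nq$. By H\"older's inequality, \eqref{Y} also holds in
$\otimes^Nq$-probability, and $Y_N$ is bounded in $L^{3/2}(\otimes^Nq)$. Under
$\otimes^Nq$, the law of $z$ converges to $\mathcal N(\zeta,\Sigma_0)$. Also
\[
NR(q\Vert\pi^*)\to Q_0(\zeta)=R\big(\mathcal N(\zeta,\Sigma_0)\Vert\mathcal N(0,\Sigma_0)\big).
\]
Adding the two limits gives the stated convergence for each real $\zeta$.
Montel's theorem and the identity theorem then give locally uniform convergence
of all derivatives.
\end{proof}

\subsection{Exact Lyapunov functions}

Theorem \ref{thm:second} covers distances of order $N^{-1/2}$ from $\pi^*$, and
Theorem \ref{thm:wells} covers distances of order one. The next lemma covers the
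range between them.

\begin{lemma}\label{lem:middle}
There are $c,\delta_1,M>0$ such that, for large $N$,
\[
\cI(q)\ge c|q-\pi^*|^2\qquad\text{whenever }MN^{-1/2}\le|q-\pi^*|\le\delta_1 .
\]
\end{lemma}

\begin{proof}
Let $q\in U$ and $s=|q-\pi^*|\ge N^{-1/2}$. By Corollary \ref{cor:upper},
$|DF_N|\le Cs$ on the segment from $\pi^*$ to $q$. By Theorem \ref{thm:second},
$H_N(0)\le C$. So under $\otimes^Nq$, the variable $\log f_q+\log\Pi_N(U)$ has
mean at most $CNs^2$. By Corollary \ref{cor:upper}, its variance is also at most
$CNs^2$. Since $Ns^2\ge1$, Chebyshev's inequality gives $C_1$ with
\[
\otimes^Nq\big(f_q\,\Pi_N(U)>e^{C_1Ns^2}\big)\le\tfrac14 .
\]
By \eqref{conc}, $\widehat\Pi_N(r\in U:|r-\pi^*|\ge Ks)\le Ce^{-cK^2Ns^2}$. Fix
$K$ so large that this is at most $\frac14e^{-C_1Ns^2}$ whenever $Ns^2\ge1$.
Then, for every $T$,
\begin{equation}\label{half}
\QQ^T\big(\mu(0)\in U,\ |\mu(0)-\pi^*|\ge Ks\big)\le\tfrac14+\tfrac14=\tfrac12 .
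\end{equation}

By \eqref{expattr}, we can fix $T$ with
$|\Phi_Tp-\pi^*|\le|p-\pi^*|/(2K)$ for $p\in U$. By \eqref{bilip}, we can then
fix $\delta_1$ such that $|\Phi_Tp-\pi^*|\ge2\delta_1$ for $p\notin U$, and such
that the ball of radius $\delta_1$ around $\pi^*$ lies in $U$. Let
$s\le\delta_1$. Outside the event in \eqref{half}, $|\Phi_T\mu(0)-\pi^*|$ is
either at most $s/2$ or at least $2s$. In both cases
$|q-\Phi_T\mu(0)|\ge s/2$. Proposition \ref{prop:past}(a) gives
\[
s/4\le C_T\big(\sqrt{\cI(q)}+N^{-1/2}\big),
\]
and it suffices to take $M=\max(1,8C_T)$.
\end{proof}

Recall $V_N$ from \eqref{VN}. Let $\bB$ be the basin of $\pi^*$, and put
\[
\bD_N^\varepsilon\doteq\Big\{q\in\bB:V_N(q)<\min_{\partial\bB}V_N-\varepsilon\Big\},
\]
so that $\bD_N^\varepsilon=\cS$ if $\bB=\cS$.

\begin{theorem}\label{thm:exact}
Assume Conditions \ref{cond} and \ref{cond:lin}. For every sufficiently small
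$\varepsilon>0$ there are $c,C,\lambda>0$ and $N_0$ such that the following
holds for all $N\ge N_0$. The set $\bD_N^\varepsilon$ is forward invariant and
contains the ball of radius $c$ around $\pi^*$. Moreover,
\begin{equation}\label{exact}
c|q-\pi^*|^2\le V_N(q)\le C|q-\pi^*|^2,\qquad\dot V_N(q)\le-\lambda V_N(q)
\end{equation}
for all $q\in\bD_N^\varepsilon\cap\cS^\circ$.
\end{theorem}

\begin{proof}
By Theorem \ref{thm:second}, $DF_N(\pi^*)=N^{-1/2}DH_N(0)=o(N^{-1/2})$. Thus
$V_N$ and $F_N-F_N(\pi^*)$ differ by $o(1)$, uniformly on $\cS$. For small
$\varepsilon$ and large $N$, Theorem \ref{thm:wells}(a) and equicontinuity show
that $\bD^\varepsilon_N$ contains a fixed ball around $\pi^*$. Also
$F_N\le h_N-\varepsilon/2$ on $\bD_N^\varepsilon$.

Let $s=|q-\pi^*|$. We claim that for large $N$ and
$q\in\bD_N^\varepsilon\cap\cS^\circ$,
\begin{equation}\label{claim}
\dot V_N(q)\le-cs^2,\qquad V_N(q)\le Cs^2 .
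\end{equation}
We consider three ranges of $s$.

If $MN^{-1/2}\le s\le\delta_1$, then Theorem \ref{thm:descent} and Lemma
\ref{lem:middle} give
\[
\dot V_N(q)\le C/N-cs^2+o(N^{-1/2})\,s .
\]
After enlarging $M$, which is then fixed, this is at most $-cs^2/2$. In this
range Corollary \ref{cor:upper} gives $|DV_N(q)|\le Cs$.

If $s\le MN^{-1/2}$, then Theorem \ref{thm:second} shows that
$D^2F_N(q)=D^2H_N(\sqrt N(q-\pi^*))\to\Sigma^{-1}$ uniformly. Since
$DV_N(\pi^*)=0$,
\[
DV_N(q)=\Sigma^{-1}(q-\pi^*)+o(1)s,\qquad b(q)=A(q-\pi^*)+o(1)s ,
\]
where $o(1)\to0$ uniformly as $N\to\infty$. By \eqref{lyap},
$\dot V_N(q)\le-cs^2$. Again $|DV_N(q)|\le Cs$. Integrating this gradient bound
from $\pi^*$ gives $V_N\le Cs^2$ in both ranges.

If $s\ge\delta_1$, then $\dot V_N(q)\le-c$ by Theorem \ref{thm:wells}(b), and
$V_N$ is uniformly bounded. This proves \eqref{claim}.

A solution that starts in the open set $\bD_N^\varepsilon$ stays in $\bB$ and
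lies in $\cS^\circ$ at positive times. By \eqref{claim}, $V_N$ does not increase
while the solution is in $\bD_N^\varepsilon$, so it never leaves. Since it
converges to $\pi^*$, \eqref{claim} and \eqref{bilip} give
\[
V_N(q)=-\int_0^\infty\dot V_N(\Phi_tq)\,dt\ge c\int_0^\infty e^{-2\Lambda t}s^2\,dt .
\]
Together with \eqref{claim}, this proves \eqref{exact}.
\end{proof}

In particular, $V_N$ is a local Lyapunov function in the sense of \cite{BDFR2}.
We can now characterize global stability. A fixed point $\pi^*$ is
\emph{globally exponentially stable} if \eqref{expattr} holds for all $p\in\cS$.

\begin{corollary}\label{cor:converse}
Assume Condition \ref{cond}, and let $\pi^*$ be a fixed point of \eqref{ode}.
\begin{enumerate}
\item[(a)] The point $\pi^*$ is globally asymptotically stable if and only if,
for every $\varepsilon>0$,
\[
\limsup_{N\to\infty}\ \sup\big\{\dot F_N(q):q\in\cS^\circ,\ |q-\pi^*|\ge\varepsilon\big\}<0 .
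\]
\item[(b)] Suppose the rates are $C^1$ near $\pi^*$. Then $\pi^*$ is globally
exponentially stable if and only if \eqref{exact} holds on $\cS^\circ$ for some
$N$ and some $c,C,\lambda>0$. In that case it holds for all large $N$, with
constants independent of $N$.
\end{enumerate}
\end{corollary}

\begin{proof}
(a) Necessity is Theorem \ref{thm:wells}(b). Conversely, under the stated
condition any limit point $F$ of $\{F_N\}$ is continuous and decreases strictly
along every solution other than the constant one at $\pi^*$. Since $F$ is
constant on each $\omega$-limit set, every solution converges to $\pi^*$. Hence
$\pi^*$ is the strict minimizer of $F$. The sublevel sets of $F$ then form a
basis of forward invariant neighborhoods of $\pi^*$, which gives stability.

(b) Sufficiency follows by integrating \eqref{exact}. Conversely,
differentiating \eqref{expattr} at $p=\pi^*$ gives $\|e^{tA}\|\le Ce^{-ct}$. So
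Condition \ref{cond:lin} holds, and Theorem \ref{thm:exact} applies with
$\bB=\cS$.
\end{proof}

\begin{remark}
\emph{It is observed in \cite{BDFR1} that sending $N\to\infty$ before
$t\to\infty$ yields a separate function for each stable point and discards the
information on metastability. Keeping $N$ finite avoids this loss. Up to an
additive constant and a linear term of size $o(N^{-1/2})$, the same function
$F_N$ works at every linearly stable fixed point. By Theorem \ref{thm:second},
the values $NF_N(\pi^*)$ also determine the stationary masses of the
corresponding neighborhoods $U$, up to explicit Gaussian factors and a factor
$1+o(1)$.}
\end{remark}

\begin{remark}
\emph{The linear term in \eqref{VN} cannot be omitted unless it vanishes, since
a Lyapunov function must have a minimum at $\pi^*$. The proofs give no explicit
value of $N_0$. Stability of polynomial vector fields is undecidable
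\cite{Kor,SLL}, so we would not expect a general bound computable from the
rates, although this is not proved here.}
\end{remark}

\end{document}
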